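# A short proof of smoothing and of the Navier–Stokes–Fourier limit for the Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrapatoso, Rachid and Tristani proved uniform well-posedness, anisotropic smoothing and strong convergence to the Navier–Stokes–Fourier system for the Landau equation on the torus, for hard and moderately soft potentials. We give a short proof of all these results in the same spaces. Beyond elementary identities, the only kinetic input is the classical coercivity of the linearized collision operator. No spectral expansion or splitting of the semigroup is used. The proof also sharpens their smoothing estimate and raises their best convergence rate from $\sqrt\varepsilon$ to $\varepsilon$.

## 1. Results

### Setting

Let $-2\le\gamma\le1$, $0<\varepsilon<1$, $x\in\mathbb T^3=\mathbb R^3/\mathbb Z^3$ and $v\in\mathbb R^3$. Let $\mu=(2\pi)^{-3/4}e^{-|v|^2/4}$ be the square root of the standard Maxwellian. With $a(z)=|z|^\gamma(|z|^2\mathrm{Id}-z\otimes z)$, set
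$$Q(F,G)=\operatorname{div}_v\{(a*F)\nabla_vG-((\operatorname{div}a)*F)G\},$$
$$\Gamma(f,g)=\mu^{-1}Q(\mu f,\mu g),\qquad Lf=\Gamma(\mu,f)+\Gamma(f,\mu).$$
The rescaled Landau equation is
$$\partial_tg^\varepsilon=\Lambda g^\varepsilon+\varepsilon^{-1}\Gamma(g^\varepsilon,g^\varepsilon),\qquad \Lambda=\varepsilon^{-2}L-\varepsilon^{-1}v\cdot\nabla_x,\qquad g^\varepsilon(0)=g_{\rm in}.\tag{1}$$
The datum may depend on $\varepsilon$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2_v$. Let $\pi$ be the orthogonal projection onto $\ker L=\operatorname{span}\{\mu,v_i\mu,|v|^2\mu\}$. Put $f^\perp=f-\pi f$ and $\Pi f=\int\pi f\,dx$.

Set $b=\langle v\rangle^{\gamma/2}$ and $w=\langle v\rangle b\ge1$. The dissipation space $Y$ is defined by
$$\|f\|_Y^2=\int|f|_*^2\,dv,\qquad |f|_*^2=w^2|f|^2+b^2|\nabla_vf|^2+b^2|v\wedge\nabla_vf|^2,$$
and $Y\subset L^2_v\subset Y'$. The squared norm
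$$\sum_{j=0}^3\|w^{3-j}\nabla_x^jf\|^2_{L^2_x(V)}$$
defines $\mathcal X$, $\mathcal Y$ and $\mathcal Y^-$ for $V=L^2_v$, $Y$ and $Y'$ respectively. The spaces $Y,\mathcal X,\mathcal Y$ are exactly $H^1_{v,*},\mathscr X,\mathscr Y_1$ of [CRT]. Finally, put
$$\|f\|_E=\|f\|_{L^\infty_t\mathcal X}+\|f\|_{L^2_t\mathcal Y},\qquad\widetilde\nabla_x=(a*\mu^2)^{1/2}\nabla_x.$$

Fix any $\sigma_0>0$ such that, uniformly in $\varepsilon$,
$$\|e^{t\Lambda}f\|_{L^2_{x,v}}\lesssim e^{-\sigma_0t}\|f\|_{L^2_{x,v}}\qquad\text{whenever }\Pi f=0.\tag{2}$$
Section 3 shows that such a number exists. The constant $\sigma_0$ of [CRT] has this property by its definition, so their whole range of decay rates is covered. Implicit constants never depend on $\varepsilon$, on time, or on the Fourier mode.

**Theorem 1.** *There is $\eta_0>0$ such that the following holds whenever $\Pi g_{\rm in}=0$ and $\|g_{\rm in}\|_{\mathcal X}\le\eta_0$.*

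*(i) Equation (1) has a unique solution in $L^\infty(\mathbb R_+;\mathcal X)\cap L^2(\mathbb R_+;\mathcal Y)$. For every $0\le\sigma<\sigma_0$,*
$$\|e^{\sigma t}g^\varepsilon\|_E+\varepsilon^{-1}\|e^{\sigma t}(g^\varepsilon)^\perp\|_{L^2\mathcal Y}\lesssim\|g_{\rm in}\|_{\mathcal X}.\tag{3}$$

*(ii) For every such $\sigma$ and every $t>0$, with $s=\min(1,t/\varepsilon^2)$,*
$$s^{1/2}\|g^\varepsilon(t)\|_{\mathcal Y}+s^{3/2}\varepsilon\|\widetilde\nabla_xg^\varepsilon(t)\|_{\mathcal X}\lesssim e^{-\sigma t}\|g_{\rm in}\|_{\mathcal X}.\tag{4}$$

For the fluid limit, put
$$A=\Big(v\otimes v-\frac{|v|^2}3\mathrm{Id}\Big)\mu,\qquad B=\frac{|v|^2-5}2\,v\mu .$$
Let $\Phi,\Psi\perp\ker L$ solve $-L\Phi=A$ and $-L\Psi=B$. The usual positive transport coefficients are $\nu_1=\frac1{10}\sum\langle\Phi_{ij},A_{ij}\rangle$ and $\nu_2=\frac2{15}\sum\langle\Psi_i,B_i\rangle$. Given small mean-free $(u_0,\theta_0)\in H^3$ with $\operatorname{div}u_0=0$, let $(u,\theta)$ be the global solution of
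$$\partial_tu+u\cdot\nabla u+\nabla p=\nu_1\Delta u,\qquad\operatorname{div}u=0,\qquad\partial_t\theta+u\cdot\nabla\theta=\nu_2\Delta\theta.\tag{5}$$
With the Boussinesq relation $\rho=-\theta$, the associated kinetic distribution is
$$g=\Big(u\cdot v+\theta\,\frac{|v|^2-5}2\Big)\mu,\qquad g_0=g|_{t=0}.$$

**Theorem 2.** *There is $\eta_2>0$ such that, if $\Pi g_{\rm in}=0$ and $\|g_{\rm in}\|_{\mathcal X},\|g_0\|_{\mathcal X}\le\eta_2$, then*
$$\|g^\varepsilon-g\|_{L^\infty\mathcal X}\lesssim\omega(\varepsilon)+\|g_{\rm in}-g_0\|_{\mathcal X},\tag{6}$$
$$\|g^\varepsilon-g\|_{L^1\mathcal Y+L^\infty\mathcal X}\lesssim\omega(\varepsilon)+\|\pi g_{\rm in}-g_0\|_{\mathcal X}+\varepsilon\|g_{\rm in}^\perp\|_{\mathcal X}.\tag{7}$$
*The function $\omega$ depends only on $g_0$ and tends to $0$ with $\varepsilon$. If $g_0\in H^{3+\delta}_xL^2_v$ with $0\le\delta\le1$, then $\omega(\varepsilon)\lesssim\varepsilon^\delta\|g_0\|_{H^{3+\delta}_xL^2_v}$.*

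### Previous work

These statements contain Theorems 1.1, 1.5 and 6.1 of [CRT]. There, (4) is proved with the smaller factor $s=\min(1,t)$, and the rate is proved for $\delta\le1/2$. That proof uses a micro–macro Lyapunov functional, four anisotropic bilinear estimates, second-order regularization of a split semigroup, and the spectral analysis of [YY].

Earlier energy methods gave either a strong limit with many more derivatives [G2] or a weak limit [R]. Gervais and Lods [GL] and Carrapatoso, Gallagher and Tristani [CGT] later proved strong limits for wider classes of equations and fluid data, which we do not reprove. Both rely on expansions of the eigenvalues and eigenprojections of $L-ik\cdot v$. I know of no other proof of the smoothing estimate of [CRT].

### What is new

The contribution is the proof, which rests on four simplifications.

1. **All collision estimates come from one kernel bound.** The norm of $Y$ is generated by translations and rotations, and these commute with $Q$.
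2. **Hypocoercivity comes from one commutator.** We use $[\partial_{v_i},v_j]=\delta_{ij}$ on polynomials of degree at most three times $\mu$. No system of moment equations is needed.
3. **Smoothing is proved only on time intervals of length $\varepsilon^2$.** There it needs no micro–macro decomposition, and it follows by repeating one energy inequality.
4. **One explicit corrector replaces the spectral analysis.** We use it on the modes $|k|\le1/\varepsilon$. The limit then needs neither smoothing nor a density argument.

Several ingredients have antecedents. The cross-product form of $a$ is used in [HP, GS], and Leibniz rules for $\nabla_v-v/2$ in [LX]. Item 2 gives a compensating function in the sense of Kawashima [K], obtained by truncating the mixed term of [MN]. Time-dependent vector fields like those of Section 4 appear in [CLX1, CLX2]. The corrector is a first-order Hilbert corrector [BGL, G2]. Contraction in $L^\infty_t\cap L^2_t$ spaces follows [CC].

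### Facts used without proof

The operator $Q$ commutes with Euclidean isometries of velocity space, and $Q(F,F)=0$ for Maxwellians $F$. Also $\pi\Gamma(f,f)=0$, the operator $L$ is symmetric, and for some $\sigma_L>0$ [DL, G1, MS],
$$\langle Lf,f\rangle\le-\sigma_L\|f^\perp\|_Y^2.\tag{8}$$
Otherwise we use only textbook analysis: Sobolev inequalities, Lax–Milgram, Lions' theorem on linear parabolic problems, and elementary semigroup theory.

## 2. The collision operator

A *weight* is a function $\phi=\langle v\rangle^\ell$ with $\ell\in\mathbb R$. For any smooth $m(v)$,
$$\big||mf|_*-|m||f|_*\big|\le|\nabla m|\,w|f|.\tag{9}$$
Applying this to $\phi$ and $1/\phi$ gives $|\phi f|_*\simeq\phi|f|_*$. It also shows that bounded functions with bounded gradient are multipliers of $Y$ and $Y'$.

Let $\zeta$ range over the three translation fields $e_i$ and the three rotation fields $e_i\wedge v$. Put $Z_\zeta f=\mu^{-1}\zeta\cdot\nabla_v(\mu f)$. These six operators are the components of $\nabla_v-v/2$ and $v\wedge\nabla_v$. By the definition of $|f|_*$ and the invariance of $Q$,
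$$|f|_*\simeq w|f|+b\sum_\zeta|Z_\zeta f|,\qquad Z_\zeta\Gamma(f,g)=\Gamma(Z_\zeta f,g)+\Gamma(f,Z_\zeta g).\tag{10}$$

Call a bilinear map $\mathcal B$ *admissible* if
$$|\langle\mathcal B(f,g),h\rangle|\lesssim\|\mu^{1/2}f\|\int|g|_*|h|_*\,dv .$$
Replacing $h$ by $\phi h$ then gives, for every weight,
$$\|\phi\mathcal B(f,g)\|_{Y'}\lesssim\|\mu^{1/2}f\|\,\|\phi g\|_Y.\tag{11}$$

**Lemma 3.** *The maps $\Gamma$ and $\Gamma_i(f,g)=v_i\Gamma(f,g)-\Gamma(f,v_ig)$ are admissible. If $\gamma\ge0$, so is $(f,g)\mapsto\Gamma(Z_\zeta f,g)$. If $m$ is a weight or a coordinate $v_i$, then*
$$|\langle m\Gamma(f,g)-\Gamma(f,mg),h\rangle|\lesssim\|\mu^{1/2}f\|\int|\nabla m|\,w\,\big(|g||h|_*+|g|_*|h|\big)\,dv.\tag{12}$$

*Proof.* By density, take real Schwartz functions. Put $z=v-v_*$ and $D^\pm=\nabla_v\pm v/2$. Since $\operatorname{div}a=-2|z|^\gamma z$, one integration by parts gives
$$\langle\Gamma(f,g),h\rangle=-\iint(\mu f)(v_*)\,|z|^\gamma q\;dv_*\,dv,\qquad q=(z\wedge D^-g)\cdot(z\wedge D^+h)+2g\,z\cdot D^+h,$$
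where $g$ and $h$ are evaluated at $v$.

Now $z\wedge D^\pm=v\wedge\nabla_v-v_*\wedge D^\pm$. Hence $q$ is a polynomial of degree at most two in $v_*$, with coefficients $O(b^{-2}|g|_*|h|_*)$. It vanishes at $v_*=v$. Therefore
$$\frac{|q|}{\min(1,|z|)}+|\nabla_{v_*}q|\lesssim\langle v_*\rangle^2\,b^{-2}|g|_*|h|_* .$$
Since $2\gamma+2>-3$,
$$\int|z|^{2\gamma}\min(1,|z|)^2\langle v_*\rangle^4\mu(v_*)\,dv_*\lesssim b^4 .$$
Cauchy–Schwarz in $v_*$ shows that $\Gamma$ is admissible.

For $\Gamma(Z_\zeta f,g)$, integrate by parts in $v_*$, using $\operatorname{div}\zeta=0$. The new kernel satisfies
$$|\zeta(v_*)\cdot\nabla_{v_*}(|z|^\gamma q)|\lesssim|z|^\gamma\langle v_*\rangle^3b^{-2}|g|_*|h|_*,$$
and the same argument applies when $\gamma\ge0$.

Finally, $q$ is bilinear in the pairs $(g,\nabla g)$ and $(h,\nabla h)$. In the difference in (12), the terms without a derivative on $m$ cancel. Two terms remain, in which one pair is replaced by $(0,g\nabla m)$ or $(0,h\nabla m)$. The same pointwise bound gives (12). Taking $m=v_i$ shows that $\Gamma_i$ is admissible. ∎

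We have
$$[Z_\zeta,L]f=\Gamma(Z_\zeta\mu,f)+\Gamma(f,Z_\zeta\mu),\qquad [v_i,L]f=\Gamma_i(\mu,f)+v_i\Gamma(f,\mu)-\Gamma(v_if,\mu).$$
So (11) gives, for every weight,
$$\|\phi Lf\|_{Y'}+\|\phi[Z_\zeta,L]f\|_{Y'}+\|\phi[v_i,L]f\|_{Y'}\lesssim\|\phi f\|_Y.\tag{13}$$

For functions of $(x,v)$, write $[f]_j=\|\mu^{1/2}f\|_{H^j_xL^2_v}$. Every admissible map satisfies
$$\|\phi\mathcal B(f,g)\|_{\mathcal Y^-}\lesssim[f]_2\|\phi g\|_{\mathcal Y}+[f]_3\|w^{-1}\phi g\|_{\mathcal Y}\lesssim[f]_3\|\phi g\|_{\mathcal Y}.\tag{14}$$
To see this, apply (11) to each Leibniz term $\phi w^{3-|\alpha|}\mathcal B(\partial_x^\beta f,\partial_x^{\alpha-\beta}g)$. If $\beta=0$, the embedding $H^2_x\subset L^\infty_x$ gives the first term. If $|\beta|=1,2,3$, use Hölder's inequality with exponents $(\infty,2)$, $(4,4)$, $(2,\infty)$ respectively. Sobolev embedding then gives the bound
$$[f]_3\|\phi w^{3-|\alpha|}g\|_{H^{|\alpha|-1}_xY}\lesssim[f]_3\|w^{-1}\phi g\|_{\mathcal Y}.$$

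**Lemma 4.** *For every weight $\phi$ there are $c,C,R>0$ such that*
$$\operatorname{Re}\langle Lf,\phi^2f\rangle\le-c\|\phi f\|_Y^2+C\|\mathbf 1_{|v|\le R}f\|^2.\tag{15}$$
*Moreover, $\phi\Phi$ and $\phi\Psi$ belong to $Y$.*

*Proof.* Write $\langle Lf,\phi^2f\rangle=\langle L(\phi f),\phi f\rangle+\langle[\phi,L]f,\phi f\rangle$. By (8), the first term is at most $-c\|\phi f\|_Y^2+C\|b\phi f\|^2$.

The second term is $O(\|b\phi f\|\,\|\phi f\|_Y)$. For the part $\Gamma(\mu,\cdot)$ of $L$, this follows from (12) and $w|\nabla\phi|\lesssim b\phi$. For the part $\Gamma(\cdot,\mu)$, it follows from (11). To obtain (15), use
$$\|b\phi f\|\le R^{-1}\|\phi f\|_Y+C_R\|\mathbf 1_{|v|\le R}f\|$$
with $R$ large.

By (8) and Lax–Milgram, $\Phi$ exists in $Y$. Let $\phi\ge1$ and $L_R=C\mathbf 1_{|v|\le R}-L$. For large $C$ and $R$, both $L_R$ and $\phi L_R\phi^{-1}$ are bounded and coercive from $Y$ to $Y'$. Thus $L_Rf=A+C\mathbf 1_{|v|\le R}\Phi$ has a solution with $\phi f\in Y$, and uniqueness in $Y$ gives $f=\Phi$. The same argument applies to $\Psi$. ∎

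## 3. The linear estimate and well-posedness

For $k\in2\pi\mathbb Z^3$, put $\Lambda_k=\varepsilon^{-2}L-i\varepsilon^{-1}k\cdot v$. The next lemma is routine and justifies the later computations. Its constants may depend on $\varepsilon$, $k$ and $T$. We write $\mathcal S$ for the Schwartz space in $v$.

**Lemma 5.** *Let $\phi\ge1$ be a weight, $\phi f_0\in L^2_v$ and $\phi S\in L^2(0,T;Y')$. The problem $\partial_tf=\Lambda_kf+S$, $f(0)=f_0$, has a unique solution in $L^2(0,T;Y)$. It satisfies $\phi f\in C_tL^2_v\cap L^2_tY$ and the energy identity for $\|\phi f\|^2$. If $f_0\in\mathcal S$ and $S\in C_t\mathcal S$, then $f\in C^1_t\mathcal S$.*

*Proof.* Work with $h=\phi f$ and truncate $k\cdot v$ at height $n$. By (13) and (15), Lions' theorem gives solutions bounded in $L^\infty L^2\cap L^2Y$ uniformly in $n$. A weak limit solves the equation.

For any solution $h\in L^2Y$, we have $N:=(\partial_t+i\varepsilon^{-1}k\cdot v)h\in L^2Y'$. For real $\chi\in C_c^\infty$, it follows that $\chi h\in L^2Y\cap H^1Y'$, so
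$$\partial_t\|\chi h\|^2=2\operatorname{Re}\langle N,\chi^2h\rangle .$$
Standard cutoffs $\chi_R$ tend strongly to the identity on $Y$, by (9). The choice $\chi=\chi_R-\chi_{R'}$ gives continuity in time. The choice $\chi=\chi_R$ gives the energy identity, and hence uniqueness.

For the last claim, use
$$\Gamma(f,g)=(a_{ij}*\mu f)D_i^-D_j^-g+2(\gamma+3)(|\cdot|^\gamma*\mu f)\,g .$$
Let $H^m_\infty=\bigcap_\phi\phi^{-1}H^m_v$. The formula shows three things: $\Gamma$ maps $\mathcal S\times\mathcal S$ to $\mathcal S$; $\Gamma(\cdot,\mu)$ maps $H^m$ to $H^m_\infty$; and $\Gamma(\mu,\cdot)$ is a second-order differential operator whose coefficients have polynomially bounded derivatives.

We already know $f\in L^2H^1_\infty$. Suppose $f\in L^2H^m_\infty$. The difference quotients of its derivatives of order $m-1$ solve the same equation, with data bounded in $H^0_\infty$ and sources bounded in $L^2H^{-1}_\infty$. The energy estimate gives $f\in L^2H^{m+1}_\infty$. By induction and the equation, $f\in C^1_t\mathcal S$. ∎

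Put $\lambda=\min(|k|,\varepsilon^{-1})$ for $k\ne0$, and $\lambda=1$ for $k=0$. Thus $1\le\lambda\le\varepsilon^{-1}$.

**Proposition 6.** *Let $\phi=w^j$ with $0\le j\le3$, and let $0\le\sigma<\sigma_0$. Suppose*
$$\partial_tf=\Lambda_kf+\varepsilon^{-1}S+\lambda F,\qquad\pi S=0 .$$
*If $k=0$, suppose also $\pi f(0)=\pi F=0$. Then, with a tilde denoting multiplication by $e^{\sigma t}$,*
$$\|\phi\tilde f\|_{L^\infty L^2}+\varepsilon^{-1}\|\phi\tilde f^\perp\|_{L^2Y}+\lambda\|\phi\tilde f\|_{L^2Y}\lesssim\|\phi f(0)\|+\|\phi\tilde S\|_{L^2Y'}+\|\phi\tilde F\|_{L^2Y'}.\tag{16}$$

*Proof.* **Step 1: $\phi=1$ and $\sigma=0$.** Put
$$\mathcal D=\varepsilon^{-1}\|f^\perp\|_Y+\lambda\|\pi f\|\gtrsim\lambda\|f\|_Y,\qquad I=\|S\|_{Y'}+\|F\|_{Y'}.$$
By (8),
$$\tfrac12\partial_t\|f\|^2\le-\sigma_L\varepsilon^{-2}\|f^\perp\|_Y^2+CI\mathcal D .$$
This suffices for $k=0$, since then $\pi f\equiv0$.

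For $k\ne0$, let $\xi=k/|k|$, and let $P$ be the orthogonal projection onto $\mu$ times the polynomials of degree at most three. The operator
$$K=-iP(\xi\cdot\nabla_v)P$$
is self-adjoint, and bounded from $Y'$ to $Y$ uniformly in $\xi$. If $h\in\ker L$, then $P$ fixes both $h$ and $(\xi\cdot v)h$. Hence
$$\operatorname{Re}\langle K(i\xi\cdot v)h,h\rangle=\operatorname{Re}\langle\xi\cdot\nabla_v((\xi\cdot v)h),h\rangle=\tfrac12\|h\|^2 .$$
Since $K(\xi\cdot v)$ is bounded on $L^2_v$, for general $f$ this quadratic form is at least $\frac12\|\pi f\|^2-C\|f^\perp\|\|f\|$. With $\alpha=\varepsilon\lambda^2/|k|\le\varepsilon\lambda\le1$, the equation therefore gives
$$\tfrac\alpha2\,\partial_t\langle Kf,f\rangle\le-\tfrac12\lambda^2\|\pi f\|^2+C\big(\varepsilon^{-1}\|f^\perp\|_Y+I\big)\mathcal D .$$
For a small fixed $\kappa>0$, the functional $\mathcal E=\|f\|^2+\kappa\alpha\langle Kf,f\rangle$ is equivalent to $\|f\|^2$, and Young's inequality yields
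$$\mathcal E'+c\mathcal D^2\lesssim I^2 .$$
This proves (16) in the present case. Since $\mathcal D^2\gtrsim\mathcal E$, it also proves (2) for some $\sigma_0>0$.

**Step 2: weights.** Let $f^\sharp=f^\perp$ if $\varepsilon|k|\le1$, and $f^\sharp=f$ otherwise. In both cases $\varepsilon^{-1}\|f^\sharp\|\lesssim\mathcal D$ and $\partial_tf^\sharp=\Lambda_kf^\sharp+\varepsilon^{-1}S^\sharp$, where respectively
$$S^\sharp=S+\varepsilon\lambda F^\perp+i[\pi,k\cdot v]f\qquad\text{or}\qquad S^\sharp=S+F .$$
In the first case, $\|\phi[\pi,k\cdot v]f\|\lesssim\lambda\|f\|\lesssim\mathcal D$. So (15) gives
$$\partial_t\|\phi f^\sharp\|^2+c\varepsilon^{-2}\|\phi f^\sharp\|_Y^2\lesssim\mathcal D^2+\|\phi S\|_{Y'}^2+\|\phi F\|_{Y'}^2 .$$
Integrate and use Step 1. All norms on $\ker L$ are equivalent, so (16) follows for $\sigma=0$.

**Step 3: decay.** Let $h$ solve the equation with datum $f(0)$ and sources $\tilde S,\tilde F$. Then
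$$\tilde f-h=\sigma\int_0^te^{(t-\tau)(\Lambda_k+\sigma)}h(\tau)\,d\tau .$$
By (2) and Step 1, $\|\tilde f\|_{L^2L^2}$ is bounded by the right side of (16). Now apply Step 2 on $[0,T]$ to $\tilde f$, whose sources are $\tilde S$ and $\tilde F+\sigma\tilde f/\lambda$. The extra term is absorbed because, for every $\eta>0$,
$$\|w^j\tilde f\|\le\eta\|w^j\tilde f\|_Y+\eta^{-j}\|\tilde f\| .$$
Let $T\to\infty$. ∎

For $\Pi f_0=0$ and $\pi S=0$, let $f=\mathcal U(f_0,S)$ be the solution of $\partial_tf=\Lambda f+\varepsilon^{-1}S$ with $f(0)=f_0$. Square (16) with $\phi=w^{3-j}$, multiply by $|k|^{2j}$, and sum over $j$ and $k$. This gives $f\in C_t\mathcal X$, $\Pi f=0$, and
$$\|e^{\sigma t}f\|_E+\varepsilon^{-1}\|e^{\sigma t}f^\perp\|_{L^2\mathcal Y}\lesssim\|f_0\|_{\mathcal X}+\|e^{\sigma t}S\|_{L^2\mathcal Y^-}.\tag{17}$$

**Proof of Theorem 1(i).** By (14),
$$\|e^{\sigma_0t}\Gamma(f,h)\|_{L^2\mathcal Y^-}\lesssim\|e^{\sigma_0t/2}f\|_E\,\|e^{\sigma_0t/2}h\|_E .$$
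So for small $\eta_0$, the map $f\mapsto\mathcal U(g_{\rm in},\Gamma(f,f))$ is a contraction of a ball $\|e^{\sigma_0t/2}f\|_E\le C\|g_{\rm in}\|_{\mathcal X}$. Its fixed point solves (1). One more application of (17) gives (3) for every $\sigma<\sigma_0$.

Any other solution in $E$ is also a fixed point, by Lemma 5. Its $E$-norm $n(T)$ on $[0,T]$ is then continuous in $T$, with $n(0)\le\eta_0$ and $n\le C\eta_0+Cn^2$. Hence $n\lesssim\eta_0$ for all $T$, and the contraction estimate in $E$ gives uniqueness. ∎

## 4. Smoothing

In the kinetic time $s=(t-t_0)/\varepsilon^2$, equation (1) reads
$$\mathcal Pf=\varepsilon\Gamma(f,f),\qquad\mathcal P=\partial_s+\varepsilon v\cdot\nabla_x-L .$$
Put $W_\zeta=\varepsilon\zeta\cdot\nabla_x$. Then $[Z_\zeta,\varepsilon v\cdot\nabla_x]=W_\zeta$, and $W_\zeta$ commutes with $v\cdot\nabla_x$. Let $T$ range over the operators
$$1,\qquad s^{1/2}w,\qquad s^{1/2}bZ_\zeta,\qquad s^{3/2}bW_\zeta .$$
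With time norms taken over $0<s<1$, define
$$\mathcal N(f)=\sum_T\|Tf\|_E,\qquad\mathcal N^-(S)=\sum_T\|TS\|_{L^2\mathcal Y^-}.$$
We have
$$|\widetilde\nabla_xf|^2=\int|z|^\gamma|z\wedge\nabla_xf|^2\mu^2(v_*)\,dv_*\lesssim b^2\sum_\zeta|\zeta\cdot\nabla_xf|^2 .$$
Together with (10), this gives
$$s^{1/2}\|f(s)\|_{\mathcal Y}+s^{3/2}\varepsilon\|\widetilde\nabla_xf(s)\|_{\mathcal X}\lesssim\mathcal N(f).\tag{18}$$

Call a function *regular* if it is a trigonometric polynomial in $x$ whose coefficients are $C^1$ in time with values in $\mathcal S$.

**Proposition 7.** *For regular $f$ and $h$,*
$$\mathcal N(f)\lesssim\|f(0)\|_{\mathcal X}+\mathcal N^-(\mathcal Pf),\qquad\mathcal N^-(\Gamma(f,h))\lesssim\mathcal N(f)\,\mathcal N(h).$$

*Proof of the linear bound.* By (15) and Gronwall's lemma,
$$\|f\|_E\lesssim\|f(0)\|_{\mathcal X}+\|\mathcal Pf\|_{L^2\mathcal Y^-}.$$
More generally, suppose $(\mathcal P+\kappa/s)y=S+s^{-1/2}F$, with $\kappa\ge\frac12$ and $y=O(s^{1/2})$ at $s=0$. The same energy estimate gives, for every weight,
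$$\|\phi y\|_E\lesssim\|\phi S\|_{L^2\mathcal Y^-}+\|\phi F\|_{L^2\mathcal X}.\tag{19}$$
Indeed, the contribution of $F$ is at most $\frac1{2s}\|\phi y\|_{\mathcal X}^2+\frac12\|\phi F\|_{\mathcal X}^2$, and the damping $\kappa/s$ absorbs the first term.

First take $y=s^{1/2}f$, $\kappa=\frac12$, $S=s^{1/2}\mathcal Pf$, $F=f$ and $\phi=w$. Since $\|wf\|_{\mathcal X}\le\|f\|_{\mathcal Y}$, (19) bounds $\|s^{1/2}wf\|_E$.

Next, for $n=2,3$, put
$$H_n=ns^{1/2}Z_\zeta+s^{3/2}W_\zeta .$$
Since $[\partial_s+\varepsilon v\cdot\nabla_x,H_n]=\frac n2s^{-1/2}Z_\zeta-(n-\frac32)s^{1/2}W_\zeta$, we have
$$\Big(\mathcal P+\frac{n-3/2}s\Big)H_nf=H_n\mathcal Pf+[H_n,L]f+n(n-1)s^{-1/2}Z_\zeta f .$$
Apply (19) with $\phi=b$. The last term is controlled because $\|bZ_\zeta f\|_{\mathcal X}\lesssim\|f\|_{\mathcal Y}$. By (13),
$$\|s^{1/2}b[Z_\zeta,L]f\|_{\mathcal Y^-}\lesssim\|s^{1/2}wf\|_{\mathcal Y},$$
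which is already controlled in $L^2_s$. Only $[W_\zeta,L]$ remains.

For translations, $[W_\zeta,L]=0$. So $bH_2f$ and $bH_3f$ are bounded in $E$. This bounds both required terms, because
$$s^{1/2}Z_\zeta=H_3-H_2,\qquad s^{3/2}W_\zeta=3H_2-2H_3 .$$
For rotations, (13) gives
$$\|s^{3/2}b[W_\zeta,L]f\|_{\mathcal Y^-}\lesssim\|s^{3/2}b\,\varepsilon\nabla_xf\|_{\mathcal Y}.$$
The translations have just controlled this quantity in $L^2_s$, and we conclude in the same way.

*Proof of the bilinear bound.* We use (14), always placing the factor containing $f$ in $L^\infty_s$ and the factor containing $h$ in $L^2_s$. Note that
$$[f]_3+[s^{1/2}Z_\zeta f]_3+[s^{3/2}\varepsilon\nabla_xf]_3\lesssim\mathcal N(f).$$
The cases $T=1$ and $T=s^{1/2}w$ are immediate.

For $T=s^{1/2}bZ_\zeta$, use (10). The term $\Gamma(f,Z_\zeta h)$ is immediate. For the other term,
$$\|s^{1/2}b\,\Gamma(Z_\zeta f,h)\|_{\mathcal Y^-}\lesssim\begin{cases}[s^{1/2}Z_\zeta f]_3\,\|h\|_{\mathcal Y}&\text{if }\gamma\le0,\text{ since }b\le1,\\ [f]_3\,\|s^{1/2}wh\|_{\mathcal Y}&\text{if }\gamma\ge0,\text{ by Lemma 3.}\end{cases}$$

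For $T=s^{3/2}bW_\zeta$, the field $\zeta$ is affine, so
$$W_\zeta\Gamma(f,h)=\Gamma(f,W_\zeta h)+\sum_{i,j}(\partial_i\zeta_j)\,\Gamma_i(f,\varepsilon\partial_{x_j}h)+\zeta\cdot\Gamma(\varepsilon\nabla_xf,h).$$
The first two terms are immediate. For the third, $b\zeta/w$ is a multiplier of $Y'$, and the first inequality in (14) gives
$$s^{3/2}\|w\Gamma(\varepsilon\nabla_xf,h)\|_{\mathcal Y^-}\lesssim[f]_3\|s^{1/2}wh\|_{\mathcal Y}+[s^{3/2}\varepsilon\nabla_xf]_3\|h\|_{\mathcal Y}.\qquad∎$$

**Proof of Theorem 1(ii).** Fix $t_0\ge0$ and put $r=\|g^\varepsilon(t_0)\|_{\mathcal X}\lesssim\eta_0$. Choose regular data $y_n\to g^\varepsilon(t_0)$ in $\mathcal X$, with $\Pi y_n=0$ and $\|y_n\|_{\mathcal X}\le r$. Define
$$h_0=0,\qquad h_{n+1}=\mathcal U(y_n,\Gamma(h_n,h_n)).$$
These functions are regular by Lemma 5. For small $\eta_0$, (14) and (17) give $\|h_n\|_E\lesssim r$ and
$$\|h_{n+1}-g^\varepsilon(t_0+\cdot)\|_E\le o(1)+\tfrac12\|h_n-g^\varepsilon(t_0+\cdot)\|_E .$$
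So $h_n\to g^\varepsilon(t_0+\cdot)$ in $C_t\mathcal X$.

The functions $f_n(s)=h_n(\varepsilon^2s)$ satisfy $\mathcal Pf_{n+1}=\varepsilon\Gamma(f_n,f_n)$. Proposition 7 gives $\mathcal N(f_{n+1})\le Cr+C\mathcal N(f_n)^2$, and hence $\mathcal N(f_n)\le2Cr$. By (18) and weak lower semicontinuity, for $0<s\le1$ and $t=t_0+\varepsilon^2s$,
$$s^{1/2}\|g^\varepsilon(t)\|_{\mathcal Y}+s^{3/2}\varepsilon\|\widetilde\nabla_xg^\varepsilon(t)\|_{\mathcal X}\lesssim\|g^\varepsilon(t_0)\|_{\mathcal X}.$$
Given $t>0$, take $t_0=\max(0,t-\varepsilon^2)$ and use (3). ∎

## 5. The hydrodynamic limit

### The fluid solution

Put $U=(u,\theta)$. After the pressure is eliminated, (5) is a heat system for a mean-free unknown. Its source is a first-order Fourier multiplier applied to $U\otimes U$.

Let $3\le m\le4$. Apply the heat energy estimate and the bound $\|U\otimes U\|_{H^m}\lesssim\|U\|_{H^3}\|U\|_{H^m}$ to the Picard iterates. If $U_0$ is small in $H^3$, this gives the global solution, with
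$$\|U\|_{L^\infty H^m}+\|U\|_{L^2H^{m+1}}+\|\partial_tU\|_{L^2H^{m-1}}\lesssim\|U_0\|_{H^m}.$$

Let $\Sigma=(\nabla U,U\otimes U)$, denote Fourier coefficients by a subscript $k$, and set
$$c_k=\|\Sigma_k\|_{L^2_t}+\langle k\rangle^{-2}\|\partial_t\Sigma_k\|_{L^2_t}.$$
Since $\|\partial_t(U\otimes U)\|_{H^2}\lesssim\|U\|_{H^2}\|\partial_tU\|_{H^2}$, we obtain
$$\sum_k\langle k\rangle^{2m}c_k^2\lesssim\|U_0\|_{H^m}^2,\qquad\|\Sigma_k\|_{L^\infty_t}\lesssim\langle k\rangle c_k.\tag{20}$$
The second bound follows from $\|y\|_{L^\infty}^2\le2\|y\|_{L^2}\|y'\|_{L^2}$ on $\mathbb R_+$. Define
$$\omega(\varepsilon)^2=\sum_k\min(1,\varepsilon\langle k\rangle)^2\langle k\rangle^6c_k^2 .$$
By (20) and dominated convergence, $\omega$ has the properties stated in Theorem 2.

### The corrector

Let $p=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(u\otimes u)$ and $J=\nu_2\nabla\theta-\theta u$. Define
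$$G=\tfrac12(g^2/\mu)^\perp-\Phi:\nabla u-\Psi\cdot\nabla\theta+\big(p+\tfrac13|u|^2+J\cdot v\big)\mu .$$

**Lemma 8.** *We have*
$$LG=v\cdot\nabla_xg-\Gamma(g,g),\qquad\partial_tg+\pi(v\cdot\nabla_xG)=0.\tag{21}$$

*Proof.* For small $\tau$, the function $F=\mu^2e^{\tau g/\mu}$ is a Maxwellian. The coefficient of $\tau^2$ in $Q(F,F)=0$ gives $\frac12L(g^2/\mu)=-\Gamma(g,g)$. Since $\operatorname{div}u=0$, we also have $v\cdot\nabla_xg=A:\nabla u+B\cdot\nabla\theta$. This proves the first identity.

Invariance under $O(3)$ gives $\langle\Phi,B\rangle=\langle\Psi,A\rangle=0$ and
$$\langle\Phi_{ij},A_{lm}\rangle=\nu_1\big(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}-\tfrac23\delta_{ij}\delta_{lm}\big),\qquad\langle\Psi_i,B_j\rangle=\tfrac52\nu_2\delta_{ij}.$$
Gaussian integration gives $\frac12\langle g^2/\mu,A\rangle=u\otimes u-\frac13|u|^2\mathrm{Id}$ and $\frac12\langle g^2/\mu,B\rangle=\frac52\theta u$. The moments against a basis of $\ker L$ are therefore:

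| $\psi$ | $\langle g,\psi\rangle$ | $\langle G,v\psi\rangle$ |
|---|---|---|
| $\mu$ | $-\theta$ | $J$ |
| $v\mu$ | $u$ | $u\otimes u+p\,\mathrm{Id}-\nu_1(\nabla u+\nabla u^{T})$ |
| $\frac12(\lvert v\rvert^2-5)\mu$ | $\frac52\theta$ | $-\frac52J$ |

In each row, (5) says that $\partial_t\langle g,\psi\rangle+\operatorname{div}_x\langle G,v\psi\rangle=0$. This is the second identity. ∎

From now on we replace $G$ by $G-\Pi G$, which preserves (21).

**Lemma 9.** *The function $f=\mathcal U(g_0,\Gamma(g,g))$ satisfies $\|f-g\|_E\lesssim\omega(\varepsilon)$.*

*Proof.* Each of $G_k$, $\Gamma(g,g)_k$ and $\langle k\rangle g_k$ is a time-independent linear function of $\Sigma_k$. By Lemma 4, these linear maps are bounded into $\phi^{-1}Y$ for every weight $\phi$, uniformly in $k$.

Write $\|y\|_\bullet=\|w^3y\|_{L^\infty L^2}+\|w^3y\|_{L^2Y}$. It suffices to prove
$$\|f_k-g_k\|_\bullet\lesssim\min(1,\varepsilon\langle k\rangle)\,c_k .$$
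If $\varepsilon|k|>1$, then (16) and (20) bound $\|f_k\|_\bullet$ and $\|g_k\|_\bullet$ separately by $Cc_k$.

Suppose $\varepsilon|k|\le1$, so that $\lambda\simeq\langle k\rangle$. By (21),
$$(\partial_t-\Lambda)(g+\varepsilon G)=\varepsilon^{-1}\Gamma(g,g)+(v\cdot\nabla_xG)^\perp+\varepsilon\partial_tG .$$
Thus Proposition 6 applies to $f_k-g_k-\varepsilon G_k$, with datum $-\varepsilon G_k(0)$ and sources
$$S=-\varepsilon(ik\cdot v\,G_k)^\perp,\qquad F=-\varepsilon\lambda^{-1}\partial_tG_k .$$
The conditions at $k=0$ hold because $\Pi G=0$. By (20) and the definition of $c_k$, each of the three terms on the right of (16) is $O(\varepsilon\langle k\rangle c_k)$. So is $\|\varepsilon G_k\|_\bullet$. ∎

### The initial layer

**Lemma 10.** *The function $R=e^{t\Lambda}g_{\rm in}^\perp$ satisfies*
$$\|R\|_{L^1\mathcal Y}+\|R\|_{L^2\mathcal Y}\lesssim\varepsilon\|g_{\rm in}^\perp\|_{\mathcal X}.$$

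*Proof.* Fix $0<\sigma<\sigma_0$. By Cauchy–Schwarz in time, it suffices to bound $\|e^{\sigma t}R\|_{L^2\mathcal Y}$. Estimate (16) does this for $R^\perp$ and for the modes $\varepsilon|k|>1$. Also $\pi R_k=0$ for $k=0$. It remains to treat $\pi R_k$ for $0<\varepsilon|k|\le1$.

By (8), the semigroup generated by $\varepsilon^2\Lambda_k-\pi$ on $L^2_v$ has norm at most $e^{-ct}$. Its generator thus has a uniformly bounded inverse, and we can write
$$R_k(0)=\pi\psi-\varepsilon^2\Lambda_k\psi,\qquad\|\psi\|\lesssim\|R_k(0)\| .$$
The operator $N=\varepsilon^2\pi\Lambda_k=-i\varepsilon\pi(k\cdot v)$ has norm $O(\varepsilon|k|)$. Since $\pi R_k(0)=0$, we have $\pi\psi=N\psi$. Consequently
$$\pi R_k(t)=\pi e^{t\Lambda_k}N\psi-Ne^{t\Lambda_k}\psi .$$
Applying (16) with $\lambda=|k|$ to both terms gives $\|e^{\sigma t}\pi R_k\|_{L^2L^2}\lesssim\varepsilon\|R_k(0)\|$. Square, multiply by $\langle k\rangle^6$, and sum. ∎

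### Proof of Theorem 2

Put $h=g^\varepsilon-g$, and let $f$ and $R$ be as in Lemmas 9 and 10. By linearity,
$$h-R=(f-g)+\mathcal U(\pi g_{\rm in}-g_0,S),$$
where
$$S=\Gamma(g^\varepsilon,g^\varepsilon)-\Gamma(g,g)=\Gamma(g^\varepsilon,h)+\Gamma(h,g),\qquad\pi S=0 .$$
Since $g$ takes values in $\ker L$, we have $\|g\|_{\mathcal Y}\lesssim\|g\|_{\mathcal X}\lesssim\eta_2$. So (14) gives $\|S\|_{\mathcal Y^-}\lesssim\eta_2\|h\|_{\mathcal Y}$. By (17) and Lemma 9,
$$\|h-R\|_E\lesssim\omega(\varepsilon)+\|\pi g_{\rm in}-g_0\|_{\mathcal X}+\eta_2\|h-R\|_E+\eta_2\|R\|_{L^2\mathcal Y}.$$
For small $\eta_2$, absorb the third term and use Lemma 10:
$$\|g^\varepsilon-g-R\|_E\lesssim\omega(\varepsilon)+\|\pi g_{\rm in}-g_0\|_{\mathcal X}+\varepsilon\|g_{\rm in}^\perp\|_{\mathcal X}.$$
Adding the $L^1\mathcal Y$ bound on $R$ proves (7).

For (6), use instead $\|R\|_{L^\infty\mathcal X}\lesssim\|g_{\rm in}^\perp\|_{\mathcal X}$, from (17). Since $\pi g_0=g_0$, both $\|g_{\rm in}^\perp\|_{\mathcal X}$ and $\|\pi g_{\rm in}-g_0\|_{\mathcal X}$ are bounded by $C\|g_{\rm in}-g_0\|_{\mathcal X}$. ∎
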